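\documentclass{amsart}
\usepackage[parfill]{parskip}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hmargin=3cm,vmargin=3cm]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{definition}[equation]{Definition}
\theoremstyle{remark}
\newtheorem{question}{Question}
\DeclareMathOperator{\area}{area}
\DeclareMathOperator{\Ham}{Ham}
\DeclareMathOperator{\girth}{girth}
\newcommand{\Lag}{\mathit{Lag}}
\newcommand{\term}[1]{\textbf{\emph{#1}}}

\begin{document}
\title{Hofer systoles of Lagrangian equators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We compute the minimax Hofer length of every compact family of based loops of equators in the sphere of area $1$, with no tautness hypothesis. It equals $\kappa/2$, where $\kappa$ is the least integer such that the family factors up to homotopy through a complex of dimension at most $2\kappa$. The same formula holds for the positive Hofer length. This extends Savelyev's computation of the taut 2-systole and answers a question of his. For the full Hofer length, the value is exactly half of what great circles achieve. We also show that the critical radius for a Hofer ball to contain an essential 2-sphere of equators is $1/4$. In particular the girth studied by Rauch is at least $1/4$.
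\end{abstract}
\maketitle

\section{Introduction}
The space of equators of $S^2$ has the weak homotopy type of the sphere of great circles, but a very different Hofer geometry. Its diameter is infinite, by Polterovich--Shelukhin~\cite{PS}, and Rauch~\cite{Rauch} showed that the sphere of great circles can be squeezed inside it. On the rigid side, Savelyev~\cite{Sav} used quantum Maslov classes to show that a certain 2-parameter family of loops of great circles cannot be shortened through taut families. Here we determine exactly how far every compact family of loops can be shortened.

Let $(S^2,\omega)=\mathbb{CP}^1$ be the round sphere of area $1$. An \term{equator} is a smooth oriented embedded circle bounding two discs of area $1/2$. Let $\Lag$ be the Fr\'echet manifold of equators, $\Lag^{eq}\simeq S^2$ the subspace of great circles, and $L_0$ the standard equator. Write $-L$ for $L$ with the opposite orientation. By Smale's theorem~\cite{Smale} and Moser's argument, $\Ham(S^2)\simeq SO(3)$ acts transitively on $\Lag$ with stabilizer $\simeq SO(2)$. So $\Lag^{eq}\hookrightarrow\Lag$ is a weak homotopy equivalence. Let $\Omega^{eq}\subset\Omega$ be the spaces of smooth loops based at $L_0$ in $\Lag^{eq}$ and in $\Lag$, with the $C^\infty$ topology.

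\subsection{Minimax lengths of families of loops}
A smooth path $p$ in $\Lag$ is generated by some Hamiltonian $H_t$, with the convention $\omega(X_H,\cdot)=-dH$. The restriction $h_t=H_t|_{p(t)}$ is determined by $p$ up to a constant $c(t)$. The Hofer length is
$$\ell(p)=\int_0^1(\max h_t-\min h_t)\,dt,$$
and the Hofer distance $d$ is the infimum of lengths of paths.

For loops the constants can be fixed intrinsically. Let $D\subset\mathbb C$ be the closed unit disc. A \term{filling} of a loop $p$ is a smooth map $u:D\to S^2$ with $\partial u(t):=u(e^{2\pi it})\in p(t)$. Its Maslov number $\mu(u)$ is twice the winding number of the oriented tangent to $p(t)$ at $\partial u(t)$, in a trivialization of $u^*TS^2$. Set $\area(u)=\int_Du^*\omega$. We call $h$ \term{normalized} if for all fillings
\begin{equation}\label{eq:norm}
\area(u)=\frac{\mu(u)}4+\int_0^1h_t(\partial u(t))\,dt .
\end{equation}
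By Lemma~\ref{lem:basic}, every loop has a normalized $h$, and
$$L^+(p)=\int_0^1\max h_t\,dt,\qquad L^-(p)=-\int_0^1\min h_t\,dt$$
depend only on $p$. Their sum is $\ell(p)$.

\begin{definition}
Let $X$ be a finite CW complex and $f:X\to\Omega$ a map. For $F\in\{\ell,L^+,L^-\}$, the \term{width} of $f$ is
$$w_F(f)=\inf_{f'\simeq f}\ \max_{x\in X}F(f'(x)).$$
We write $w_F^{eq}(f)$ when $f'$ is required to take values in $\Omega^{eq}$. Let $\kappa(f)$ be the least $k\geq0$ such that $f$ factors up to homotopy through a CW complex of dimension at most $2k$.
\end{definition}

\begin{theorem}\label{thm:width}
For every $f:X\to\Omega$,
$$w_\ell(f)=w_{L^+}(f)=w_{L^-}(f)=\frac{\kappa(f)}2 .$$
For great circles, $w^{eq}_{L^\pm}(f)=\kappa(f)/2$, while $w^{eq}_\ell(f)=\kappa(f)$.
\end{theorem}

So $L^+$ is rigid for all families, while $\ell$ is flexible by exactly a factor of $2$. The width of a class in $\pi_n(\Omega)\cong\pi_{n+1}(S^2)$ is its \term{$n$-systole}. Let $J(S^2)\simeq\Omega S^3$ be the James construction, and $J_k(S^2)$ the subcomplex of words of length at most $k$.

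\begin{corollary}\label{cor:systole}
Let $0\neq b\in\pi_n(\Omega)$, $n\geq1$. For each of $\ell,L^+,L^-$, the $n$-systole of $b$ is at least $1/2$, with equality if $n=1,2$. For $n\geq2$ it is $k/2$, where $k$ is least such that $b\in\pi_n(\Omega)\cong\pi_n(J(S^2))$ comes from $J_k(S^2)$. This holds for both free and based representatives.
\end{corollary}

For example, in $\pi_5(\Omega)\cong\pi_6(S^3)\cong\mathbb Z/12$ the only non-zero suspension is the element of order $2$~\cite{Toda}. It has systole $1/2$, and the other non-zero elements have systole $1$.

\subsubsection{Comparison with taut families}
The identity in \cite[Theorem 1.4]{Sav} concerns $L^+$, the generator of $\pi_2(\Omega)$, and taut representatives. There $L^+$ is computed from a Hamiltonian with mean zero on $S^2$. That condition alone leaves the constants $c(t)$ arbitrary, since $H_t$ can be shifted near $p(t)$ and corrected away from it. They are controlled by tautness, which provides a connection over a cylinder from $p$ to the constant loop, with coupling form vanishing on the Lagrangian subfibration. Take the connection to be trivial over the constant end. A section of the subfibration which is constant over that end is a filling of Maslov number $0$, and the vanishing of the coupling form on it is exactly \eqref{eq:norm}. So a taut Hamiltonian is normalized, and Corollary~\ref{cor:systole} recovers that identity.

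Savelyev expects some flexibility once tautness is dropped, and asks whether a non-zero lower bound remains \cite[Question 1]{Sav}. For the question to make sense, the functional should depend on the loop alone. For $\ell$ and for the normalized $L^+$, the answer is yes, and the optimal bound is $1/2$. The expected flexibility appears for $\ell$, whose 2-systole drops from $1$ to $1/2$.

\subsection{Hofer balls and girth}
The \term{girth} of $a\in\pi_2(\Lag)\cong\mathbb Z$ is the infimum of the Hofer diameters of its representatives. Rauch~\cite[Theorem 1]{Rauch} proved that the generator has girth at most $1/3$. Both \cite{Rauch} and \cite{Sav} leave open whether this girth is zero.

\begin{theorem}\label{thm:radius}
For every non-zero $a\in\pi_2(\Lag)$,
$$\inf_{g\in a}\ \max_{x\in S^2}d(L_0,g(x))=\frac14 .$$
Consequently $1/4\leq\girth(a)\leq1/3$, the upper bound being Rauch's.
\end{theorem}

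This is the degree two case, with the sharp constant, of the version for equators of the weak injectivity radius conjecture of Lalonde--Savelyev~\cite{LS}.

\subsection{Method and earlier work}
In place of Floer theory we use meromorphic functions on $D$ with boundary values on the curves $p(t)$. This is the nonlinear Riemann--Hilbert problem of \v Snirel'man~\cite{Sn} and Forstneri\v c~\cite{For}. Akveld--Salamon~\cite{AS} used holomorphic discs to bound the lengths of individual Lagrangian loops. We stratify $\Omega$ by the least Maslov number of a solution. The models for this are the Birkhoff stratification of a loop group~\cite{PrS} and the stratification of almost complex structures by Abreu--McDuff~\cite{AM}. Our treatment of the open stratum is analogous to Savelyev's treatment of short loops in $\Ham(S^2)$~\cite{SavInj}.

The upper bounds start from rotating a slit band, as in Rauch's pipe equators. In Section~\ref{sec:radius}, the insertion of a short path and its reverse is suggested by the Kislev--Shelukhin bound on boundary depth~\cite{KS}.

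We do not settle the following.
\begin{question} What is the exact girth of the generator of $\pi_2(\Lag)$? \end{question}
\begin{question} Does the open Hofer ball of radius $1/4$ map trivially to $\pi_n(\Lag)$ for $n\geq3$? \end{question}

\section{Holomorphic fillings of loops of equators}
We write $\bar p$ for the reverse of a path, and $pq$ for concatenation. Paths are taken to be constant near their ends whenever they are concatenated. Holomorphic always refers to the standard complex structures.

\subsection{Normalized Hamiltonians}
\begin{lemma}\label{lem:basic}
Every smooth loop in $\Lag$ has a normalized $h$, unique up to constants $c(t)$ with $\int c=0$. Moreover:
\begin{enumerate}
\item $L^\pm$ are continuous. They are invariant under $\Ham(S^2)$, reparametrization and change of base point.
\item $L^+(\bar p)=L^-(p)$, and $L^\pm(pq)=L^\pm(p)+L^\pm(q)$ for loops $p,q$.
\item $L^+=L^-=\ell/2$ on loops of great circles.
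\item A holomorphic filling $u$ of $p$ satisfies $0\leq\area(u)\leq\mu(u)/4+L^+(p)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Fillings exist, since the circle bundle $\bigcup_t\{t\}\times p(t)$ has a section and $S^2$ is simply connected. Put
$$\delta(u)=\area(u)-\mu(u)/4-\int_0^1h_t(\partial u(t))\,dt .$$
In a family of fillings $u_s$, both $\partial_s\partial u_s$ and $\partial_t\partial u_s-X_{H_t}$ are tangent to $p(t)$. Hence
$$\frac d{ds}\area(u_s)=\int_0^1\omega(\partial_s\partial u_s,X_{H_t})\,dt=\frac d{ds}\int_0^1h_t(\partial u_s(t))\,dt,$$
and $\delta$ is a homotopy invariant. Two fillings differ, up to homotopy, by attaching an element of $\pi_2(S^2,p(0))$. This group is generated by the two discs bounded by $p(0)$, each of area $1/2$ and Maslov number $2$. So $\delta$ is independent of $u$, and $h+\delta$ is normalized.

Since $\delta$ can be computed from any one filling, (1) follows. Reflecting a filling, and taking a boundary connected sum of two fillings, give (2). For (3), generate the loop by linear functions on $\mathbb R^3$. Composing a filling with the antipodal map gives a filling of the same loop, and changes the sign of all three terms of $\delta$. So $\delta=0$, and $\max h_t=-\min h_t$. Part (4) follows from \eqref{eq:norm}.
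\end{proof}

\subsection{Compactness}
The graph of a holomorphic filling is a holomorphic disc in $\mathbb C\times S^2$, with boundary on the torus $\bigcup_t\{e^{2\pi it}\}\times p(t)$. This torus is Lagrangian for $\omega-d(\chi H_t\,dt)+K\,dx\wedge dy$, where $\chi$ is a radial cutoff equal to $1$ near $\partial D$. For large $K$ this form tames the product complex structure. Nearby tori are identified by diffeomorphisms close to the identity. So convergence modulo bubbling and removal of singularities \cite[Theorems 4.6.1 and 4.1.2]{MS} give the following.

\textbf{(G)} \emph{Let $p_n\to p$, and let $u_n$ be holomorphic fillings of $p_n$ of bounded area. A subsequence converges in $C^\infty_{loc}$, off a finite set of bubble points, to a holomorphic filling $u$ of $p$. A positive amount of area concentrates at each bubble point. The same holds if the $u_n$ are only defined on open sets exhausting $D$ minus a boundary point.}

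\begin{lemma}\label{lem:compact}
Let $p_n\to p$, and let $u_n$ be holomorphic fillings of $p_n$ with Maslov number $m$. Then either a subsequence converges in $C^\infty$ to a holomorphic filling of $p$, or $p$ has a holomorphic filling of Maslov number less than $m$.
\end{lemma}
\begin{proof}
The areas are bounded by Lemma~\ref{lem:basic}, so (G) applies. The boundary integrals in \eqref{eq:norm} converge by dominated convergence. If there is a bubble point, then area is lost in the limit, and \eqref{eq:norm} gives $\mu(u)<m$.
\end{proof}

\subsection{Intersections}
A holomorphic filling $u$ has a holomorphic lift $\tilde u:D\to\mathbb C^2\setminus0$. Indeed, after a rotation $u$ has no poles on $\partial D$, and we take $\tilde u=(Q,Qu)$ for a polynomial $Q$ whose zeros are the poles of $u$, with multiplicity. The map $\dot x\mapsto\det(\tilde u,\dot x)$ then trivializes $u^*T\mathbb{CP}^1$.

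\begin{lemma}\label{lem:intersect}
If $u\neq v$ are holomorphic fillings of the same loop, then $\mu(u)+\mu(v)\geq0$. If equality holds, then $u(z)\neq v(z)$ for all $z\in D$.
\end{lemma}
\begin{proof}
For non-zero vectors $a,b\in\mathbb C^2$ over distinct points of an equator $L$, put
$$k_L(a,b)=\det(a,b)^2/|\det(a,b)|^2\in S^1 .$$
If $x(s)$ is a local lift of $L$, then $\det(x(s),x(s'))/(s'-s)$ is smooth and non-zero near the diagonal. So $k_L$ extends smoothly to all pairs of non-zero vectors over $L$, and it depends smoothly on $L$. On the diagonal it is the square of the tangent direction. Hence $t\mapsto k_{p(t)}(\tilde u,\tilde u)$ has winding number $\mu(u)$, and similarly for $v$.

The function $k_L(a,b)^2/\big(k_L(a,a)k_L(b,b)\big)$ descends to a symmetric map $L\times L\to S^1$, equal to $1$ on the diagonal. Such a map is null-homotopic, and it has a unique continuous logarithm vanishing on the diagonal. It follows that $k(t)=k_{p(t)}(\tilde u,\tilde v)$ has winding number $(\mu(u)+\mu(v))/2$.

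Now $\zeta=\det(\tilde u,\tilde v)^2$ is holomorphic and not identically zero, and $\operatorname{Im}(\bar k\zeta)=0$ on $\partial D$. By Lemma~\ref{lem:linear}, the winding number of $k$ is non-negative, and if it is zero then $\zeta$ vanishes nowhere.
\end{proof}

\section{A stratification of the loop space}
For $k\geq0$ let $U_k\subset\Omega$ be the set of loops all of whose holomorphic fillings have $\mu\geq-2k$. Put $S_k=U_k\setminus U_{k-1}$ for $k\geq1$. Maslov numbers are even, so Lemma~\ref{lem:basic}(4) gives
\begin{equation}\label{eq:sublevel}
L^+(p)<(k+1)/2\quad\Longrightarrow\quad p\in U_k .
\end{equation}
In particular $\Omega=\bigcup_kU_k$. Each $U_k$ is open, by Lemma~\ref{lem:compact} and the bound $\mu\geq-4L^+$.

\subsection{Moduli spaces}
Let $\mathcal M_m$ be the space of pairs $(p,u)$, where $p\in\Omega$ and $u$ is a holomorphic filling of $p$ with $\mu(u)=2m$. Fix $w_0\in L_0$, and let $\mathcal M^\circ_0\subset\mathcal M_0$ be the subspace where $u(1)=w_0$. We will use the circle bundle
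$$\Lag^\bullet=\{(L,w):w\in L\}\to\Lag .$$
Over $\Lag^{eq}$ it is $SO(3)\to S^2$, which has Euler number $\pm2$.

\begin{lemma}\label{lem:moduli}
$\mathcal M_m$ is weakly equivalent to $S^1$, and $\mathcal M_0^\circ$ is weakly contractible.
\end{lemma}
\begin{proof}
Let $\mathcal F$ be the space of equators through $w_0$ with the same oriented tangent there as $L_0$. The group $SO(3)$ acts simply transitively on unit tangent vectors, so $\Lag^\bullet\cong SO(3)\times\mathcal F$. The inclusion of $SO(3)\times\{L_0\}$ is a weak equivalence, because $\Lag^{eq}\hookrightarrow\Lag$ is. Hence $\mathcal F$ is weakly contractible.

Apply this decomposition to the loop $(p(t),\partial u(t))$. It shows that a point of $\mathcal M_m$ is the same as the following data:
\begin{itemize}
\item a holomorphic map $u:D\to S^2$, smooth up to the boundary, with $u(1)\in L_0$;
\item a unit vector field along $\partial u$ with winding number $m$, equal to the tangent of $L_0$ at $t=0$;
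\item a smooth loop in $\mathcal F$ based at $L_0$.
\end{itemize}
Trivialize $u^*TS^2$ by parallel transport along the segments issuing from $1$. The second item becomes a based loop of degree $m$ in $S^1$, and these form a contractible space. Thus $\mathcal M_m$ is the product of the space of maps $u$ with a weakly contractible space. The homotopy $u(1+s(z-1))$, $s\in[0,1]$, retracts the space of maps $u$ onto the constants in $L_0$, keeping $u(1)$ fixed. Both claims follow.
\end{proof}

Let $W\subset\Omega$ be the image of $\mathcal M_0^\circ$.

\begin{lemma}\label{lem:homeo}
The projections $\mathcal M_{-k}\to S_k$, for $k\geq1$, and $\mathcal M_0^\circ\to W$ are homeomorphisms. The set $W$ is a closed subset of $U_0$.
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:intersect}, a loop has at most one holomorphic filling with $\mu<0$. It has none if it has one with $\mu=0$, and it has at most one with $\mu=0$ and $u(1)=w_0$. So both projections are bijections, and $W\subset U_0$. For a limit loop in $S_k$, respectively in $U_0$, the second alternative of Lemma~\ref{lem:compact} is excluded. This gives continuity of the inverses and closedness of $W$.
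\end{proof}

\subsection{Local structure of the strata}
Let $(p_0,u_0)\in\mathcal M_m$, with $\tilde u_0=(Q,P)$ as above. By interpolation choose a polynomial $R$ such that $(1+RP)/Q$ is holomorphic, and put $\tilde v_0=(R,(1+RP)/Q)$. Then $\det(\tilde u_0,\tilde v_0)=1$. The holomorphic maps $C^{1,\alpha}$-close to $u_0$ are the maps $u_\zeta=[\tilde u_0+\zeta\tilde v_0]$, for small $\zeta$ in the Banach space $\mathcal O$ of Appendix~\ref{app}.

Let $\rho_p(t,\cdot)$ be the signed distance to $p(t)$. For $p$ near $p_0$, the map $u_\zeta$ fills $p$ exactly when
\begin{equation}\label{eq:RH}
\rho_p(t,\partial u_\zeta(t))=0\quad\text{for all }t .
\end{equation}
Solutions are smooth by elliptic regularity. The left side is a smooth map $\mathcal O\to C^{1,\alpha}(\partial D,\mathbb R)$ near $0$, which depends continuously on $p$ together with its derivative. At $(p_0,0)$ the derivative is a nowhere zero function times the operator of Lemma~\ref{lem:linear}, with winding number $m$.

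\begin{lemma}\label{lem:local}
The set $W$ is open. For $k\geq1$, the pair $(U_k,S_k)$ is homeomorphic near each point of $S_k$ to $(N\times\mathbb R^{2k-1},N\times0)$, with $N$ open in $S_k$.
\end{lemma}
\begin{proof}
For $m=0$ the derivative is onto, and its kernel is spanned by a function that does not vanish at $1$. After adding the condition $u_\zeta(1)=w_0$, the derivative is an isomorphism. So $W$ is open by the implicit function theorem.

Let $m=-k$. The derivative is injective, and its image is the $L^2$-annihilator of a space of smooth functions of dimension $2k-1$. By density, the image has a complement $V\subset C_c^\infty((0,1))$ of that dimension. Let $\xi_t$ be the infinitesimal rotation which equals the unit normal to $p_0(t)$ at $\partial u_0(t)$, and whose axis is parallel to the tangent there. The vector space $V$ acts on $\Omega$ by
\begin{equation}\label{eq:action}
(v\cdot p)(t)=\exp(v(t)\xi_t)\,p(t).
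\end{equation}
Consider \eqref{eq:RH} for the loop $v\cdot p$, as an equation in $(v,\zeta)$. Its derivative at $p=p_0$, $(v,\zeta)=0$ is an isomorphism. So for $p$ near $p_0$ there is a unique small solution $(v(p),\zeta(p))$, and it is continuous in $p$.

By Lemma~\ref{lem:homeo}, the negative filling of a loop in $S_k$ near $p_0$ is near $u_0$. Therefore, for $p$ near $p_0$ and small $v$, we have $v\cdot p\in S_k$ exactly when $v=v(p)$. The map $S_k\times V\to\Omega$, $(q,v)\mapsto v\cdot q$, thus has the local inverse $p\mapsto(v(p)\cdot p,-v(p))$. This is the required chart.
\end{proof}

The set $S_k$ is closed in the metrizable, locally contractible space $U_k$. So Lemma~\ref{lem:local} gives the Thom isomorphism
\begin{equation}\label{eq:thom}
H^i(U_k,U_{k-1};\mathcal G)\cong H^{i-2k+1}(S_k;\mathcal G\otimes o)
\end{equation}
for every local system $\mathcal G$ on $U_k$, where $o$ is the normal orientation system. Indeed, the local cohomology sheaves along $S_k$ vanish outside degree $2k-1$, where they equal $\mathcal G\otimes o$. By Lemmas~\ref{lem:moduli} and~\ref{lem:homeo}, $S_k$ is weakly equivalent to $S^1$. So the groups \eqref{eq:thom} vanish unless $i=2k-1$ or $i=2k$.

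\subsection{The open stratum}
\begin{proposition}\label{prop:open}
$U_0=W$. In particular $U_0$ is weakly contractible, and $0\leq L^\pm\leq\ell$ on all loops.
\end{proposition}
\begin{proof}
The set $W$ is non-empty, connected, and both open and closed in $U_0$. So it is a component of $U_0$. By \eqref{eq:thom}, $\pi_0(U_{k-1})\to\pi_0(U_k)$ is bijective for $k\geq2$. As $\Omega$ is connected, so is $U_1$.

Let $C$ be any component of $U_0$. Its closure meets $S_1$, since $U_1$ is connected. By the local product structure, $\overline C\cap S_1$ is open in $S_1$. Since $S_1$ is connected, $\overline C\supset S_1$. It therefore suffices to find one point of $S_1$ at which $W$ occupies both sides of $S_1$.

Let $p_0(t)$ be $L_0$ rotated about the axis through $w_0$ by the angle $2\pi t$, clockwise as seen at $w_0$. The constant map $w_0$ fills $p_0$ with $\mu=-2$, so $p_0\in S_1$. Let $\varrho$ be the rotation by $\pi$ about the same axis, and define an involution of $\Omega$ by $p^*(t)=-\varrho\,p(t)$. It preserves $W$: if $u$ fills $p$, then $\varrho u$ fills $p^*$ with the same Maslov number, and $\varrho w_0=w_0$.

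We have $p_0^*=p_0$. The axes of the fields $\xi_t$ in \eqref{eq:action} are orthogonal to that of $\varrho$, so $\varrho_*\xi_t=-\xi_t$. Hence $(v\cdot p_0)^*=(-v)\cdot p_0$, and the involution exchanges the two sides of $S_1$ at $p_0$. Since $W$ occupies one side, it occupies both. Thus $U_0=W$.

Every $p\in\Omega$ now has a holomorphic filling with $\mu\leq0$, so $L^+(p)\geq0$ by Lemma~\ref{lem:basic}(4). Reversal and Hamiltonian invariance give the remaining inequalities.
\end{proof}

\begin{proposition}\label{prop:dim}
If $f:X\to\Omega$ takes values in $U_k$, then $\kappa(f)\leq k$.
\end{proposition}
\begin{proof}
The case $k=0$ is Proposition~\ref{prop:open}. Let $k\geq1$. That proposition and \eqref{eq:thom} show inductively that $H^i(U_k;\mathcal G)=0$ for all $i>2k$ and all local systems $\mathcal G$.

Take CW approximations $Z\to U_k$ and $Y\to\Omega$, and a map $Z\to Y$ representing the inclusion. The obstructions to deforming this map into the skeleton $Y^{(2k)}$ lie in the groups $H^i(Z;\pi_i(Y,Y^{(2k)}))$ with $i>2k$. They all vanish. Since $f$ factors through $Z$ up to homotopy, the result follows.
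\end{proof}

\section{A basic construction of short loops}
Let $y:S^2\to[0,1]$ be the height function, scaled so that the cap $\{y\leq c\}$ has area $c$. Up to sign it generates the rotations $R_t$, $t\in\mathbb R/\mathbb Z$, about the vertical axis. We take $L_0=\partial\{y\geq1/2\}$. Fix $0<\epsilon<1/2$.

\begin{lemma}\label{lem:band}
There is a smooth path $K_s$ in $\Lag$ from $L_0$ to $-L_0$ with $\max_{K_s}y-\min_{K_s}y\leq1/2+\epsilon$ for all $s$.
\end{lemma}
\begin{proof}
We move the closed northern hemisphere in three steps, and let $K_s$ be its boundary.

First apply a Hamiltonian isotopy supported in $\{y>1/2-\epsilon\}$ which takes some point with $y<1/2$ to the north pole. The resulting disc lies in the band $\{1/2-\epsilon<y<1\}$.

Next translate it by $y\mapsto y-c$, at fixed longitude, for $0\leq c\leq1/2-\epsilon$. This preserves area and ends with a disc in $\{y<1/2+\epsilon\}$.

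Finally, two smooth closed discs of equal area in an open disc are isotopic through discs of that area, by the disc theorem and Moser's argument. So we can move to the southern hemisphere inside $\{y<1/2+\epsilon\}$. Its oriented boundary is $-L_0$.
\end{proof}

Write $K_s=\phi_s(L_0)$ for a Hamiltonian isotopy with $\phi_0=id$. Define loops $\iota(s),\eta(\theta,s)\in\Omega$ by
\begin{equation}\label{eq:loops}
\iota(s)(t)=\phi_s^{-1}R_tK_s,\qquad\eta(\theta,s)(t)=R_\theta\,\iota(s)(t).
\end{equation}
For $s=0,1$ these are the constant loop. So we get based maps $\iota:S^1\to\Omega$ and $\eta:S^2\to\Omega$, where $S^2$ is $\mathbb R/\mathbb Z\times[0,1]$ with each end collapsed to a point. By Hamiltonian invariance,
\begin{equation}\label{eq:short}
\ell(\eta(\theta,s))=\ell(\iota(s))=\max_{K_s}y-\min_{K_s}y\leq1/2+\epsilon .
\end{equation}

\begin{lemma}\label{lem:generators}
The map $\iota$ generates $\pi_1(\Omega)$, and $\eta$ generates $\pi_2(\Omega)$.
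\end{lemma}
\begin{proof}
For each $\lambda\in[0,1]$, the map $(s,t)\mapsto\phi_{\lambda s}^{-1}R_tK_s$ is periodic in $t$ and constant on $s=0$ and on $s=1$. So it defines a sphere in $\Lag$. For $\lambda=1$ this is the adjoint of $\iota$, and for $\lambda=0$ it is $R_tK_s$. Since $\Lag$ is simply connected, we may deform $K_s$, with fixed ends, to a meridian of $\Lag^{eq}\simeq S^2$. Then $R_tK_s$ sweeps out $\Lag^{eq}$ once. This proves the first claim.

The class of $\eta$ depends only on the class of $\iota$. So we may replace the adjoint of $\iota$ by a map $j:[0,1]^2/\partial\to\Lag^{eq}$ which is a diffeomorphism off the base point. The adjoint of $\eta$ is then
$$S^3\to\Lag^{eq},\qquad(\theta,s,t)\mapsto R_\theta\,j(s,t).$$
The coordinates $(\theta,s,t)$ describe a standard solid torus in $S^3$, in which the circles of constant $(s,t)$ are pairwise unlinked. The preimage of the fixed point $-L_0$ is one of these circles. The preimage of a nearby point $x$ is the circle $\theta\mapsto(\theta,j^{-1}R_{-\theta}x)$, which winds once around the first. So the Hopf invariant is $\pm1$.
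\end{proof}

\section{Proof of Theorem \ref{thm:width}}
Put $k=\kappa(f)$, and let $f'\simeq f$. If $k\geq1$ and $\max L^+\circ f'<k/2$, then $f'$ takes values in $U_{k-1}$ by \eqref{eq:sublevel}. This contradicts Proposition~\ref{prop:dim}. So $w_{L^+}(f)\geq k/2$, and this also holds for $k=0$ since $L^+\geq0$. Reversal of loops is a homeomorphism of $\Omega$ exchanging $L^+$ and $L^-$, so also $w_{L^-}(f)\geq k/2$. As $L^\pm\leq\ell$, the first assertion reduces to showing $w_\ell(f)\leq k/2$.

Let $Y=S^1\times J(S^2)$, and define
$$e:Y\to\Omega,\qquad e(s,x_1\cdots x_n)=\iota(s)\,\eta(x_1)\cdots\eta(x_n).$$
To make this continuous, first reparametrize so that all loops are constant near $t=0$, and so that $\eta$ is the constant loop near the base point. This does not increase the maximal length. Give $\iota(s)$ duration $1$. Give $\eta(x)$ a duration depending continuously on $x$, which vanishes only at the base point and equals $1$ wherever $\eta(x)$ is non-constant. Then rescale the concatenation to total duration $1$.

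By James's theorem~\cite{James} and Lemma~\ref{lem:generators}, the restriction of $e$ to $J(S^2)\simeq\Omega S^3$ is the looping of a Hopf map. It is thus an isomorphism on $\pi_n$ for $n\geq2$. The factor $S^1$ accounts for $\pi_1$, so $e$ is a weak equivalence.

By cellular approximation, $f$ is homotopic to a map that factors through $e|_{Y^{(2k)}}$. The complex $J(S^2)$ has one cell in each even dimension, so for $k\geq1$
\begin{equation}\label{eq:skeleton}
Y^{(2k)}=\big(S^1\times J_{k-1}(S^2)\big)\cup\big(\{*\}\times J_k(S^2)\big),
\end{equation}
while $Y^{(0)}$ is a point. Every loop in $e(Y^{(2k)})$ has at most $k$ non-constant factors. By \eqref{eq:short} its length is at most $k(1/2+\epsilon)$. Letting $\epsilon\to0$ proves the first assertion.

For great circles, use \eqref{eq:loops} with $\phi_s$ the rotation by $\pi s$ about a horizontal axis. The loops then lie in $\Omega^{eq}$ and have length at most $1$, so the same argument gives $w^{eq}_\ell(f)\leq k$. By Lemma~\ref{lem:basic}(3) and the first assertion,
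$$w^{eq}_\ell(f)=2w^{eq}_{L^\pm}(f)\geq2w_{L^\pm}(f)=k .$$
This completes the proof. \qed

\begin{proof}[Proof of Corollary~\ref{cor:systole}]
A non-zero class has $\kappa\geq1$, with equality if $n\leq2$. The group $\pi_1(\Omega)$ acts trivially on $\pi_n(\Omega)$, so $\kappa(b)\leq k$ exactly when $b$ comes from $\pi_n(Y^{(2k)})$. In particular the short representatives above can be taken to be based. By \eqref{eq:skeleton}, $Y^{(2k)}$ lies between $\{*\}\times J_k(S^2)$ and $S^1\times J_k(S^2)$. These two spaces have the same $\pi_n$ for $n\geq2$.
\end{proof}

\section{Proof of Theorem \ref{thm:radius}}\label{sec:radius}
The adjoint of $\iota$ generates $\pi_2(\Lag)$. Each of its points lies on a loop through $L_0$ of length at most $1/2+\epsilon$, hence within $1/4+\epsilon/2$ of $L_0$. Precomposing with self-maps of $S^2$ gives the upper bound $1/4$ for every $a$, and likewise extends Rauch's bound to every $a$. The lower bound on girth follows from the lower bound on radius, because $\Ham(S^2)$ acts transitively by isometries.

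It remains to show that a sphere in the open ball of radius $1/4$ is null-homotopic. The difficulty is that short paths from $L_0$ to its points need not be available continuously. We will choose them only at the vertices of a triangulation, and use them to trivialize $\Lag^\bullet$ over the sphere.

\subsection{Framings of short loops}
A \term{framing} of a loop $p$ is a homotopy class of sections of the circle bundle $p^*\Lag^\bullet$. Framings can be reversed, concatenated, and transported along homotopies of loops.

Let $p\in U_0$. By Proposition~\ref{prop:open}, it has a holomorphic filling with $\mu=0$. Distinct such fillings have disjoint boundary sections by Lemma~\ref{lem:intersect}, so they all define the same framing $\sigma(p)$. By Lemma~\ref{lem:homeo}, $\sigma$ is preserved by transport along homotopies within $U_0$. By \eqref{eq:sublevel}, this includes all homotopies through loops with $L^+<1/2$, and in particular reparametrizations of such loops.

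\begin{lemma}\label{lem:additive}
If $p,q\in\Omega$ and $L^+(p)+L^+(q)<1/2$, then $\sigma(pq)=\sigma(p)\sigma(q)$.
\end{lemma}
\begin{proof}
Since $L^+\geq0$, all three loops lie in $U_0$. Identify $D$ with the closed upper half plane together with $\infty$, the point $1$ going to $\infty$. Parametrize $p$ and $q$ so that they equal $L_0$ outside $[1,2]\subset\mathbb R$, with normalized Hamiltonians supported in that interval. For large $R$, parametrize $pq$ by $p(x)$ on $[1,2]$, by $q(x/R)$ on $[R,2R]$, and by $L_0$ elsewhere. Let $u_R$ be a holomorphic filling of this loop with $\mu=0$. Its area is less than $1/2$.

Apply (G) along a sequence $R\to\infty$. Modulo bubbling, $u_R(z)$ converges away from $\infty$ to a holomorphic filling $v$ of $p$. Likewise $u_R(Rz)$ converges away from $0$ to a holomorphic filling $v'$ of $q$. By \eqref{eq:norm} and dominated convergence,
$$\lim\area(u_R)=\area(v)+\area(v')-\frac{\mu(v)+\mu(v')}4 .$$
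The left side is at least $\area(v)+\area(v')$, and $\mu(v),\mu(v')\geq0$. Hence $\mu(v)=\mu(v')=0$, there are no bubble points, and no area is left on the neck between the two scales.

Let $\delta>0$ be small. For $r$ large and then $R$ large, $u_R$ has area less than $\delta$ on the neck $\{r\leq|z|\leq R/r\}$. It also maps the two boundary semicircles of the neck into the discs of radius $\delta$ about $v(\infty),v'(0)\in L_0$. The straight sides map to the round circle $L_0$. So by reflection $u_R$ extends to a holomorphic map of an annulus, of area less than $2\delta$, with boundary values in these two discs.

The number of preimages is constant on the complement of the two closed discs, and by the area bound it is zero. So the whole neck maps into the two discs. It follows that $v(\infty)=v'(0)$, and that for large $R$ the section $\partial u_R$ is homotopic to the concatenation of $\partial v$ and $\partial v'$.
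\end{proof}

For any path $c$, the loop $c\bar c$ is its own reverse, so $L^+(c\bar c)=\ell(c)$. By parts (1) and (2) of Lemma~\ref{lem:basic}, inserting $c\bar c$ at any point of a loop therefore raises $L^+$ by $\ell(c)$. Thus retracting $c\bar c$ along itself never increases $L^+$.

Suppose $\gamma\in\Omega$ has $\ell(\gamma)<1/2$. Then $\gamma\bar\gamma$ retracts to the constant loop within $U_0$, and $\sigma(\gamma\bar\gamma)=\sigma(\gamma)\sigma(\bar\gamma)$ by Lemma~\ref{lem:additive}. Consequently
\begin{equation}\label{eq:reverse}
\sigma(\bar\gamma)\text{ is the reverse of }\sigma(\gamma).
\end{equation}

\subsection{Vanishing of the Euler number}
Let $g:S^2\to\Lag$ satisfy $\max_xd(L_0,g(x))<r<1/4$. After a small perturbation $g$ is smooth. Choose $\epsilon>0$ with $2r+2\epsilon<1/2$. Choose a smooth triangulation so fine that $g$ takes each straight segment in a triangle to a path of length less than $\epsilon$.

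For each vertex $i$, choose a path $p_i$ from $L_0$ to $g(i)$ with $\ell(p_i)<r$. For each oriented edge $ij$, let $e_{ij}$ be its image under $g$, and put
$$\gamma_{ij}=p_i\,e_{ij}\,\bar p_j\in\Omega,\qquad\ell(\gamma_{ij})<2r+\epsilon .$$
Choose a section of $\Lag^\bullet$ along each $p_i$, starting at $w_0$. The end points define a section of $g^*\Lag^\bullet$ over the vertices. Extend it over each edge so that the resulting section along $\gamma_{ij}$ represents $\sigma(\gamma_{ij})$. By \eqref{eq:reverse}, this condition does not depend on the orientation of the edge.

Now fix a triangle. We have $L^+(\gamma_{ij})+L^+(\gamma_{ji})=\ell(\gamma_{ij})$. So the average of $L^+(\gamma_{ij})+L^+(\gamma_{jk})$ over the six orderings $(i,j,k)$ of the vertices is the average length of the three edge loops. This is less than $1/2$. Choose an ordering with
$$L^+(\gamma_{ij})+L^+(\gamma_{jk})<1/2 .$$
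By Lemma~\ref{lem:additive}, our section along $\gamma_{ij}\gamma_{jk}=p_ie_{ij}\bar p_jp_je_{jk}\bar p_k$ represents $\sigma(\gamma_{ij}\gamma_{jk})$.

Retract $\bar p_jp_j$. This does not increase $L^+$, and it leaves the loop $p_ie_{ij}e_{jk}\bar p_k$. Then move $e_{ij}e_{jk}$ across the triangle to $e_{ik}$, through pairs of straight segments. During this second step $L^+\leq\ell<2r+2\epsilon<1/2$. The whole homotopy lies in $U_0$, so it transports our section to $\sigma(\gamma_{ik})$. That is the framing already chosen along $\gamma_{ik}$, so our section extends over the triangle.

Hence $g^*\Lag^\bullet$ is trivial. Its Euler number is $\pm2[g]$, where $[g]\in\pi_2(\Lag)\cong\mathbb Z$. Therefore $[g]=0$. \qed

\appendix
\section{On the linear Riemann--Hilbert problem}\label{app}
Fix $0<\alpha<1$. Let $\mathcal O$ be the Banach space of $C^{1,\alpha}$ functions on $D$ that are holomorphic in the interior. The following is classical.

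\begin{lemma}\label{lem:linear}
Let $\tau:\partial D\to S^1$ be smooth with winding number $m$, and consider the operator
$$\mathcal O\to C^{1,\alpha}(\partial D,\mathbb R),\qquad\zeta\mapsto\operatorname{Im}(\bar\tau\zeta).$$
If $m=0$, it is onto, and its kernel is spanned by a function with no zeros in $D$. If $m<0$, it is injective, and its image is the $L^2$-annihilator of a space of smooth functions of dimension $2|m|-1$.
\end{lemma}
\begin{proof}
Write $\tau=z^me^{i\theta}$ with $\theta$ smooth and real. Take a holomorphic function $G$, smooth on $D$, with $\operatorname{Im}G=\theta$ on $\partial D$. Substituting $\zeta=e^G\zeta'$ turns the operator into $e^{\operatorname{Re}G}\operatorname{Im}(z^{-m}\zeta')$.

Now expand in Fourier series, and use that harmonic conjugation preserves $C^{1,\alpha}$. For $m=0$, the map $\zeta'\mapsto\operatorname{Im}\zeta'$ is onto, with kernel the real constants. For $m<0$, the map $\zeta'\mapsto\operatorname{Im}(z^{|m|}\zeta')$ is injective. Its image consists of the real functions whose Fourier coefficients of order $n$ vanish for $|n|<|m|$.
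\end{proof}

\end{document}
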